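\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,lmodern,tikz}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Str}{\mathcal{H}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\SysVol}{\operatorname{SysVol}}

\begin{document}

\title{Systolic volume of translation surfaces with two conical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a translation surface of genus $g$ with two conical points has area at least $\frac{\sqrt3(5+3\sqrt{13})}{32}\,g$ times the square of its systole. The bound is attained in every even genus, and we describe the surfaces which attain it.
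\end{abstract}

\section{Introduction}
\subsection{Definitions}
Let $X$ be a translation surface of genus $g\geq 2$, that is, a closed surface made of Euclidean polygons whose sides are glued by translations. Its metric is flat except at finitely many conical points, of angles $2\pi(k_i+1)$, where $k_1\geq \dots\geq k_n\geq 1$ and $\sum k_i=2g-2$. The surfaces with given $k_i$ form the stratum $\Str(k_1,\dots,k_n)$. A saddle connection is a geodesic segment which has conical points at its ends and none in its interior.

Write $\Vol(X)$ for the area of $X$ and $\sys(X)$ for the length of a shortest non-contractible closed curve. We study the systolic volume
\[
\SysVol(X)=\frac{\Vol(X)}{\sys(X)^2},
\]
and its infimum $\SysVol(\Str)$ over a stratum $\Str$. The problem of finding this infimum, and of deciding whether it is attained, is discussed in \cite{CHMW}, in terms of the inverse ratio.

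With one conical point the answer is $\frac{\sqrt3}{2}(2g-1)$, by \cite[Theorem 1.4]{JP} and \cite{BG}. With several conical points, we know of no published exact value. The general estimate is
\begin{equation}\label{old}
\SysVol(\Str(k_1,\dots,k_n))\geq \frac{\pi}{4}(k_1+1)
\end{equation}
(see \cite[Theorem 1.4]{CHMW}). Judge and Parlier conjectured a value for $\Str(1,1)$, and computations on square-tiled surfaces in \cite{CHMW} support it. The analogous problem for the shortest saddle connection is solved in every stratum in \cite{BG}, but a saddle connection between distinct points is not a closed curve, and may be much shorter than the systole. Indeed, when the number of conical points grows with the genus, $\SysVol$ may be as small as a constant times $g/\log^2 g$ (see \cite{D}).

In this paper we treat the strata with two conical points, in every genus.

\subsection{Hexagonal surfaces}\label{hexagonal}
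Set $b=(\sqrt{13}-1)/4$, so that $b^2+b/2+1/4=1$. Let $\mathsf H$ be the hexagon whose angles are all $2\pi/3$ and whose sides have lengths $1/2$ and $b$ alternately. It comes from \cite{JP}. It is the union of an equilateral triangle of side $1$ and three triangles with sides $1,1/2,b$ (see Figure \ref{hex}), and its area is
\[
a=\frac{\sqrt3\,(5+3\sqrt{13})}{32}=0.856101\ldots
\]

\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[scale=3]
\draw (0,0)--(0.651,0)--(0.901,0.433)--(0.576,0.997)--(0.076,0.997)--(-0.25,0.433)--cycle;
\draw[dashed] (0,0)--(0.901,0.433)--(0.076,0.997)--cycle;
\draw (0,0) node[below left] {$p$};
\draw (0.651,0) node[below right] {$q$};
\draw (0.901,0.433) node[right] {$p$};
\draw (0.576,0.997) node[above right] {$q$};
\draw (0.076,0.997) node[above left] {$p$};
\draw (-0.25,0.433) node[left] {$q$};
\draw (0.325,0) node[below] {$b$};
\draw (0.78,0.2) node[right] {$1/2$};
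\draw (0.42,0.22) node[above] {$1$};
\end{tikzpicture}
\caption{The hexagon $\mathsf H$}\label{hex}
\end{center}
\end{figure}

We call a translation surface with two conical points $p,q$ \emph{hexagonal} if it is tiled, side to side, by copies of $\mathsf H$ whose vertices are alternately $p$ and $q$. Each tile brings an angle $2\pi$ to each conical point, so a hexagonal surface with $g$ tiles lies in $\Str(g-1,g-1)$. Adjacent tiles differ by a half-turn, so the tiles fall into two classes and every side has one tile of each class next to it. Hence $g$ is even.

Here are examples. Given $g\geq2$, glue $\lfloor g/2\rfloor$ copies of $\mathsf H$ in a chain, each to the previous one along one side. If $g$ is odd, also attach a $\frac12\times\frac{\sqrt3}2$ rectangle along a free side of length $1/2$. This gives a polygon $P$ with $2g+2$ sides. Gluing each side of $P$ to its image in $-P$, we get a hyperelliptic surface $Y_g\in\Str(g-1,g-1)$. It is hexagonal, of area $ag$, when $g$ is even. When $g$ is odd its area is $a(g-1)+\sqrt3/2<ag+1/100$.

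In a hexagonal or rectangular tile, the sectors of radius $1/2$ at the vertices $p$ lie inside the tile and do not overlap, and likewise for $q$. So the open disks of radius $1/2$ about $p$ and about $q$ are embedded, and neither contains the other point. It follows that $Y_g$ and all hexagonal surfaces have systole $1$ (see Subsection \ref{bridges}); it is realized by two sides of length $1/2$.

\subsection{Statement and discussion of the results}
\begin{theorem}\label{main}
Let $X$ be a translation surface of genus $g\geq2$ with two conical points. Then
\[
\SysVol(X)\geq \frac{\sqrt3\,(5+3\sqrt{13})}{32}\;g ,
\]
with equality if and only if $X$, rescaled to have systole $1$, is hexagonal.
\end{theorem}

\begin{corollary}
For every even $g$, we have $\SysVol(\Str(g-1,g-1))=ag$, and this infimum is attained in the hyperelliptic component. For every odd $g\geq3$, we have
$ag\leq \SysVol(\Str(g-1,g-1))<ag+1/100$.
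\end{corollary}

For $g=2$, the only hexagonal surface is $Y_2$, and Theorem \ref{main}, together with the known value for $\Str(2)$, is the statement of \cite[Conjecture 1.2]{JP}. The point of the theorem is that the same constant and the same tile govern every genus. The proof is local, and makes no use of the hyperelliptic involution. It also gives the systolic volume of every stratum with two conical points to within $2\%$, while (\ref{old}) is off by about $9\%$.

\begin{theorem}\label{unbalanced}
For $k_1\geq k_2\geq1$ with $k_1+k_2$ even, we have
\[
\frac{\sqrt3}{2}(k_1+1)-\frac{k_2+1}{60}\ \leq\ \SysVol(\Str(k_1,k_2))\ \leq\ \frac{\sqrt3}{2}(k_1+1).
\]
\end{theorem}

To prove Theorem \ref{main}, we cut $X$ along the short saddle connections from $p$ to $q$, and show that no piece has less area per unit of angle than $\mathsf H$. We triangulate each piece. The only triangles with too little area are thin ones, which we call ears, and the shortfall of an ear is charged to the triangle on which it stands. A triangle can afford one ear. The difficulty is with triangles which carry two or three.

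For these we need an elementary estimate on the shape of a triangle, whose angle bound we derive in the setting of Cheboui, Kessi and Massart. To compute the quantity KVol, they regard a surface as a point of its Teichm\"uller disk, where lengths are constant along horocycles and the angle between two directions is a function of the hyperbolic distance to a geodesic \cite[Sections 1.2 and 2.2]{CKM}. We apply this to the three directions of a triangle. The horocycles force the area to grow linearly with the distance to the point where the triangle is equilateral, and the geodesics bound the angles by the same distance (Lemma \ref{rigid}). So a triangle with little area to spare is almost equilateral, and two thin ears standing on it would have their tips too close to each other.

The remaining tools are classical. Comparing area with angle on right triangles is the method of Fejes T\'oth and Rogers for disk packings \cite{FT,R}, which \cite{JP} adapts to one conical point. Weighted Delaunay triangulations of flat surfaces are studied in \cite{BI}; we prove the little that we need.

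Our method does not give the exact value in odd genus, nor when $k_1>k_2$.
\begin{question}
For odd $g$, does $Y_g$ minimize $\SysVol$ in $\Str(g-1,g-1)$?
\end{question}
\begin{question}
What is the least systolic volume per unit of genus for translation surfaces with three conical points?
\end{question}

\section{Preliminaries}
From now on $X$ has exactly two conical points $p$ and $q$. We use three constants:
\[
\kappa=\frac{\sqrt3}{4\pi}=0.1378322\ldots,\qquad
\mu=\frac{a}{2\pi}=0.1362527\ldots,\qquad
\lambda=\kappa-\mu=0.0015794\ldots
\]
Note that $\lambda\pi=\sqrt3/4-a/2=0.0049619\ldots$

\subsection{Loops and bridges}\label{bridges}
We call a saddle connection a \emph{loop} if its ends coincide, and a \emph{bridge} otherwise. The universal cover of $X$ is CAT(0). So loops are not contractible, and two distinct geodesics with the same ends form a non-contractible closed curve.

Say that $X$ is \emph{normalized} if all loops have length at least $1$ and all bridges have length at least $1/2$. Then every non-contractible closed curve through $p$ or $q$ has length at least $1$, because the geodesic homotopic to it, with the same base point, contains a loop or two bridges. A closed geodesic can be pushed sideways until it meets a conical point, so $\sys(X)\geq1$. The converse fails, but the next lemma makes up for it.

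\begin{lemma}\label{rel}
Assume $\sys(X)\geq1$ and $X$ is not normalized. Then the stratum of $X$ contains a normalized surface, of the same area as $X$, which is not hexagonal.
\end{lemma}
\begin{proof}
Two distinct bridges have total length at least $1$. So one bridge $\sigma$ has length $s<1/2$, and all others have length at least $1-s$. Orient the bridges from $p$ to $q$, and let $u$ be the unit vector in the direction of $\sigma$. In period coordinates (see \cite{Z}), let $X_t$ be obtained by adding $tu$ to the period of each path from $p$ to $q$. The periods of closed curves are unchanged, and so is the area. We claim that for $0\leq t\leq 1/2-s$,
\begin{quote}
$(*)$ $X_t$ is defined, $\sigma$ is a bridge of length $s+t$ in $X_t$, the other bridges have length at least $1-s-t$, and the loops have length at least $1$.
\end{quote}
Assume $(*)$ holds for $t<t_0$. All saddle connections have length at least $s$, so $X_t$ stays in a compact subset of the stratum, and $X_{t_0}$ is defined. Saddle connections survive small deformations, so the lower bounds pass to the limit. The bridge $\sigma$ cannot break in the limit, since each piece would be as long as $\sigma$. So $(*)$ holds at $t_0$.

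Now assume $(*)$ holds at some $t_0<1/2-s$. For $t$ slightly larger, each saddle connection $\gamma$ of length at most $1$ in $X_t$ is a deformation of a chain of saddle connections of $X_{t_0}$ which all point in the same direction. The length of such a chain is the modulus of its period. If $\gamma$ is a loop, the chain contains a loop or two distinct bridges, and its period does not depend on $t$, so $\gamma$ has length at least $1$. If $\gamma$ is a bridge other than $\sigma$, the chain contains a loop or a bridge other than $\sigma$. It then has length at least $1-s-t_0$, and its period moves by $t-t_0$. This proves the claim.

The surface $X_{1/2-s}$ is normalized. If it were hexagonal, it would have three bridges of length $1/2$ with distinct periods. One of them would be different from $\sigma$ and have a period different from $-u/2$. For small $\varepsilon>0$ its length in $X_{1/2-s-\varepsilon}$ would be less than $1/2+\varepsilon$, against $(*)$.
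\end{proof}

In the rest of this section $X$ is normalized. A bridge is \emph{short} if its length is at most $\sqrt3/2$. Two short bridges cannot cross: their arcs from the crossing point to $p$, and those to $q$, would form two non-contractible closed curves of total length at most $\sqrt3<2$. We cut $X$ along all short bridges and call the pieces \emph{faces}. For a face $F$, we denote by $\Theta_p(F)$ and $\Theta_q(F)$ the total angles of $F$ at $p$ and at $q$.

\subsection{Triangles and the Teichm\"uller disk}
Let $T$ be a triangle of $X$ whose sides are saddle connections, with lengths $\ell_i$ and opposite angles $\alpha_i$. Deforming $X$ by $SL_2(\R)$ deforms $T$ linearly. So we may parametrize the Teichm\"uller disk $SO(2)\backslash SL_2(\R)$ by the point $\tau\in\Hy^2$ such that $T$ is similar to the triangle $(0,1,\tau)$. The triangle is equilateral at $\zeta=e^{i\pi/3}$, the center of the ideal triangle $(0,1,\infty)$.

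We need two facts from \cite[Sections 1.2 and 2.2]{CKM}, both of which can be read directly in this chart.

First, the level sets of the length of a side, at fixed area, are horocycles. For the side $[0,1]$ we have $\ell^2=2\Vol(T)/\operatorname{Im}\tau$, and the other sides are obtained by rotating about $\zeta$. Let $D$ be the hyperbolic distance from $\zeta$ to $\tau$, and let $\phi_i$ be the angle at $\zeta$ between the ray to $\tau$ and the ray to the $i$-th ideal vertex. Then
\begin{equation}\label{horo}
\ell_i^2=\frac{4\Vol(T)}{\sqrt3}\,(\cosh D-\cos\phi_i\,\sinh D),
\end{equation}
and the $\phi_i$ differ by $2\pi/3$.

Second, the level sets of an angle are the curves equidistant from the geodesic along which that angle is right. For the angle $\alpha=\arg\tau$ this geodesic is the imaginary axis, and $\cot\alpha=\sinh\delta$, where $\delta$ is the signed distance to it. Hence each $\alpha_i$ is a $1$-Lipschitz function on $\Hy^2$, and
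\begin{equation}\label{banana}
|\alpha_i-\pi/3|\leq D .
\end{equation}

\begin{lemma}\label{rigid}
Assume $1\leq\ell_i\leq 2/\sqrt3$ for $i=1,2,3$, and set $\Delta=\Vol(T)-\sqrt3/4$. Then $\sum(\ell_i-1)\leq 5.7\,\Delta$. In particular $\Delta\geq0$, with equality only if all $\ell_i=1$. If $\Delta\leq0.006$, then $|\alpha_i-\pi/3|\leq5.6\,\Delta$ for each $i$.
\end{lemma}
\begin{proof}
In any triangle, $4\Vol(T)=\sum\ell_i^2\cot\alpha_i$ and $\sum\cot\alpha_i=\sum\ell_i^2/(4\Vol(T))$. By (\ref{horo}) the last sum is $\sqrt3\cosh D$. Therefore
\[
\Delta=\frac{\sqrt3}{4}(\cosh D-1)+\frac14\sum(\ell_i^2-1)\cot\alpha_i .
\]
The bounds on the sides give $\cos\alpha_i\geq1/3$, so $\cot\alpha_i\geq1/\sqrt8$ and $\sum(\ell_i-1)\leq2\sqrt8\,\Delta$.

If $\Delta\leq0.006$, the same formula gives $D\leq0.167$, whence $\cosh D-\frac12\sinh D\leq1-0.416\,D$. For some $i$ we have $\cos\phi_i\geq1/2$, and then (\ref{horo}) yields
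\[
1\leq\ell_i^2\leq\Big(1+\frac{4\Delta}{\sqrt3}\Big)(1-0.416\,D).
\]
So $0.416\,D\leq4\Delta/\sqrt3$, which gives $D\leq5.6\,\Delta$. We conclude with (\ref{banana}).
\end{proof}

\subsection{A weighted Delaunay triangulation}\label{delaunay}
Here $p$ and $q$ play different parts: we set $c_p=0$ and $c_q=1/4$. Triangulations have vertex set $\{p,q\}$, and their edges are saddle connections. We develop each triangle in the plane, and say it has type $ppp$, $ppq$, etc., according to its vertices.

For a triangle $T$, let $O$ be the point of the plane such that $|O-v|^2+c_v$ has the same value for the three vertices $v$. Call this value $R^2$. Let $e$ be a side of $T$, with ends $v,w$ and length $\ell$. Let $x$ be the projection of $O$ on the line of $e$, and let $h$ be the signed distance from that line to $O$, positive on the side of $T$. The distance from $v$ to $x$ is
\[
d_v=\frac{\ell^2+c_w-c_v}{2\ell}.
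\]
Since $X$ is normalized, $d_v\geq0$, and $d_v\geq1/2$ when $v=p$. We have $d_v+d_w=\ell$ and $R^2=d_v^2+h^2+c_v$. If the third vertex $z$ lies at height $H$ above $e$, then
\begin{equation}\label{height}
2Hh=(|x-z|^2+c_z)-(d_v^2+c_v).
\end{equation}
Each edge of a triangulation has two such numbers $h,h'$, one for each adjacent triangle.

\begin{lemma}\label{flip}
There is a triangulation which contains all short bridges, and such that $h+h'\geq0$ for every edge. Along a short bridge, $h\geq0$ and $h'\geq0$.
\end{lemma}
\begin{proof}
Let $e$ be a short bridge, of length $\ell$, in any triangle. Stewart's formula reads
$\ell\,|x-z|^2=d_q|z-p|^2+d_p|z-q|^2-\ell\,d_pd_q$. One of $|z-p|,|z-q|$ is at least $1$, the other is at least $1/2$, and $d_p\geq d_q$. So (\ref{height}) gives
\[
2Hh\geq\frac{d_q+d_p/4}{\ell}-\ell\,d_p=\frac{(\ell^2-1/4)(3/4-\ell^2)}{2\ell^2}\geq0 .
\]

Now extend the short bridges to a triangulation. Suppose some edge $e$ has $h+h'<0$; it is not a short bridge. Let $\alpha,\alpha'$ be the angles of the two adjacent triangles at an end $v$ of $e$. The vector $O-v$ has a non-negative projection on both sides of $T$ issued from $v$, so $h\geq-d_v\cot\alpha$, and likewise $h'\geq-d_v\cot\alpha'$. Hence $\alpha+\alpha'<\pi$. Thus the two triangles form a strictly convex quadrilateral, and we may replace $e$ by the other diagonal.

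Consider the function $f$ equal to $R^2-|y-O|^2$ at a point $y$ of a triangle. On the quadrilateral, $f+|y|^2$ is affine on each triangle and takes the value $c_v+|v|^2$ at each vertex $v$. The condition $h+h'<0$ says that it is strictly concave across $e$, so the flip lowers $f$ inside the quadrilateral. At the midpoint of an edge of length $\ell$ we have $f\geq\ell^2/4$. So under repeated flips the edges keep bounded lengths, only finitely many triangulations may occur, and none occurs twice. The process therefore stops.
\end{proof}

Fix such a triangulation. A loop is \emph{short} if it is based at $p$ and its length is at most $2/\sqrt3$. We sort the triangles into three kinds:
\begin{itemize}
\item an \emph{ear} is a triangle of type $ppq$ whose three sides are short; its \emph{base} is its loop;
\item a \emph{plain} triangle is a triangle of type $ppp$ whose three sides are short;
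\item the other triangles are \emph{large}.
\end{itemize}
Let $\omega(T)$ be the sum of the angles of $T$ at its vertices $p$, and set
\[
\Delta(T)=\Vol(T)-\kappa\,\omega(T).
\]
For a plain triangle this is the $\Delta$ of Lemma \ref{rigid}. For a side $e$ of $T$, set
\[
\Psi(e,T)=\frac{\ell h}{2}-\kappa\sum_v\arctan\frac{h}{d_v},
\]
where $v$ runs over those ends of $e$ which are $p$. Joining $O$ to the vertices and to its projections on the sides, we see that $\Delta(T)=\sum_e\Psi(e,T)$.

\begin{lemma}\label{large}
In each face, the sum of $\Delta(T)$ over the large triangles is at least the sum of $\Psi(e,T)$ over the pairs $(e,T)$, where $T$ is large and $e$ is a short loop bounding $T$. For such a pair, $h\geq0$ and $\Psi(e,T)\geq0$. If moreover $R^2\geq3/8$, then $\Psi(e,T)\geq0.007$.
\end{lemma}
\begin{proof}
We first show that large triangles have $R^2\geq1/3$. If $R^2<1/3$, the vertices $p$ are less than $1/\sqrt3$ away from $O$, and the vertices $q$ are less than $1/\sqrt{12}$ away. Two vertices $q$ would be joined by a loop shorter than $1$. Three vertices $p$ are impossible too, since a triangle with sides at least $1$ has circumradius at least $1/\sqrt3$. So the triangle has type $ppq$, and its sides are short.

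Fix an edge, and regard $\Psi$ as a function of $h$. It is odd. We claim it is non-negative and increasing on the half-line where $h\geq0$ and $R^2\geq1/3$. Since $\ell\geq\sum_vd_v$, it is enough to check this for $\psi(h)=dh/2-\kappa\arctan(h/d)$, where $d\geq1/2$ and $R^2=d^2+h^2$. We have $\psi'=d(1/2-\kappa/R^2)>0$. At the origin of the half-line, either $h=0$, or $R^2=1/3$. In the latter case $\psi=\frac1{12}\sin2\gamma-\kappa\gamma$, where $\gamma=\arccos(d\sqrt3)\leq\pi/6$. This concave function of $\gamma$ vanishes at $0$ and $\pi/6$, which proves the claim.

An edge which is not short has large triangles of the same face on both sides. Its two terms $\Psi$ have a non-negative sum, by the claim and because $h+h'\geq0$. A short bridge contributes a non-negative term by Lemma \ref{flip}. Finally, let $e$ be a short loop bounding a large triangle, whose other sides have lengths $s,s'$. Formula (\ref{height}) becomes $2Hh=(s^2+s'^2-\ell^2)/2+c_z$. If $z=p$, then $s^2+s'^2\geq2$. If $z=q$, one bridge is not short, so $s^2+s'^2\geq1$. In both cases $h>0$, so $\Psi\geq0$.

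When $R^2=3/8$ we have $\Psi=\frac3{16}\sin2\gamma-2\kappa\gamma$, with $2/3\leq\cos^2\gamma\leq8/9$. This is concave in $\gamma$, and its values at the two ends are $0.0071\ldots$ and $0.024\ldots$ The last statement follows by monotonicity.
\end{proof}

\subsection{Ears}\label{ears}
For any triangle, we define its \emph{reserve} as
\[
r(T)=\Vol(T)-\mu\,\omega(T)=\Delta(T)+\lambda\,\omega(T).
\]
A plain triangle has $r(T)=\lambda\pi+\Delta(T)\geq\lambda\pi$.

Let $E$ be an ear, with base of length $\ell$ and height $H$. Here $\omega(E)$ is the sum of the two base angles. If $s,s'$ are the lengths of the bridges, the base angle next to the first one has cosine
\[
\frac{\ell^2+s^2-s'^2}{2\ell s}\geq\frac{\ell^2/4+s^2}{2\ell s}\geq\frac12 .
\]
So both base angles are at most $\pi/3$.

When $H\leq\sqrt3/4$, we write $H=\frac12\sin\beta$ with $0<\beta\leq\pi/3$. The foot of the altitude is then at least $\frac12\cos\beta$ away from both ends of the base. We say $E$ is \emph{low} if $H\leq\frac12\sin0.81$, and \emph{high} otherwise. The \emph{model ear} is the one with sides $1,1/2,b$. It is low, it has $\omega=\pi/3$ and $r=-\lambda\pi/3$, and its parameter $\beta_0=0.599\ldots$ satisfies $\cos\beta_0=(3+\sqrt{13})/8$.

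We also need the distance $\rho(\beta)$ between the points $(1-\frac12\cos\beta,\frac12\sin\beta)$ and $(1/3,-1/\sqrt{27})$. It is given by
\[
\rho(\beta)^2=\frac{79}{108}-\frac23\cos\beta+\frac{\sin\beta}{\sqrt{27}} .
\]
Finally, set $\nu=\cos\beta_0\,(5-4\cos\beta_0)/(16-8\cos\beta_0)=0.1491719\ldots$

\begin{lemma}\label{ear}
A high ear has $r(E)\geq0.0019$. A low ear has $\omega(E)<\pi/2$, and satisfies:
\begin{enumerate}
\item $r(E)\geq-0.0046$;
\item if $r(E)<-0.0018$, then $\beta<\beta_0$;
\item $r(E)\geq-\lambda\pi/3+(\nu-\mu)(\omega(E)-\pi/3)$, with equality only for the model ear;
\item $r(E)\geq0.03\,\rho(\beta)^2-0.01075$;
\item $\rho(\beta)\leq0.2546+1.068\,H$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{First case}: $H>\sqrt3/4$. If $\omega\leq\pi/2$, then $\Vol(E)\geq\sqrt3/8\geq\kappa\omega$ and $r(E)\geq\sqrt3/8-\mu\pi/2=\lambda\pi/2$. If $\omega\geq\pi/2$, let $\beta_1,\beta_2\leq\pi/3$ be the base angles. Then
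\[
\Vol(E)\geq\frac12\sin\beta_1\sin\beta_2\geq\frac{\sqrt3}{4}\sin\Big(\omega-\frac\pi3\Big)\geq\kappa\omega,
\]
the last step by concavity on $[\pi/2,2\pi/3]$. Again $r(E)\geq\lambda\pi/2>0.0019$.

\textbf{Second case}: $H\leq\sqrt3/4$. For fixed $H$ and $\ell$, the angle $\omega$ is a strictly convex function of the position of the foot. Hence
\[
\omega(E)\leq\omega^*(\beta)=\beta+\arctan\frac{\sin\beta}{2-\cos\beta},
\]
with equality only if $\ell=1$ and one bridge has length $1/2$. For low ears, $\omega\leq\omega^*(0.81)=1.314897\ldots$ For every $t>0$ we get
\[
\Vol(E)-t\,\omega(E)\geq G_t(\beta)=\frac14\sin\beta-t\,\omega^*(\beta).
\]
Writing $c=\cos\beta$, we have $G_t'=c/4-t(4-2c)/(5-4c)$, whose sign is opposite to that of
\begin{equation}\label{quad}
4c^2-(5+8t)c+16t .
\end{equation}

For $t=\mu$, the roots of (\ref{quad}) correspond to $\beta=0.327\ldots$ and $\beta=0.957\ldots$ So $G_\mu$ decreases, increases, then decreases. Its value at the first root is $-0.004595$, to six places. Besides, $G_\mu(\beta_0)=-\lambda\pi/3>-0.0018$, $G_\mu(0.81)=0.001913\ldots$ and $G_\mu(\pi/3)=\lambda\pi/2$. This proves the statement on high ears, as well as 1 and 2.

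For $t=\nu$, the roots correspond to $\beta_0$ and to $\beta=0.763\ldots$ To six places, $G_\nu(\beta_0)=-0.015183$ and $G_\nu(0.81)=-0.015074$. So $\beta_0$ is the only minimum point of $G_\nu$ on $[0,0.81]$, which is 3.

For 4, set $\Phi=G_\mu-0.03\,\rho^2$. We have the following rounded values.
\[
\begin{array}{c|cccc}
\beta&0.33&0.49&0.65&0.81\\ \hline
G_\mu&-0.004594&-0.003410&-0.000733&0.001913\\
\rho^2&0.16315&0.23383&0.31723&0.41120\\
\Phi&-0.009489&-0.010425&-0.010250&-0.010423
\end{array}
\]
Since $\rho$ is increasing, $\Phi\geq-0.0046-0.03\times0.1632>-0.01$ on $[0,0.33]$. Next, $5-4c\geq1+2\sin^2\beta$, so $\sin\beta/(5-4c)^2\leq0.23$. Thus on $[0.33,0.81]$,
\[
\Phi''=\frac{6\mu\sin\beta}{(5-4c)^2}-\frac{\sin\beta}{4}-0.03\Big(\frac{2c}{3}-\frac{\sin\beta}{\sqrt{27}}\Big)\leq0.189-0.081-0.009<0.1 .
\]
Between two consecutive points of the table, $\Phi$ is therefore at most $0.1\times0.16^2/8=0.00032$ below its chord. This gives $\Phi\geq-0.01075$.

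Finally, $\rho$ is the norm of the vector $(2/3-\sqrt{1/4-H^2},\,H+1/\sqrt{27})$, whose entries are positive and convex in $H$. So $\rho$ is convex in $H$, and it suffices to check 5 at $\beta=0$ and $\beta=0.81$. There $(H,\rho)$ is $(0,\,0.25458\ldots)$ and $(0.36214\ldots,\,0.64125\ldots)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{unbalanced}}
Until the end of Proposition \ref{face}, $X$ is normalized, and is triangulated as in Lemma \ref{flip}. For a short loop $e$ bounding a large triangle $T$, we set
\[
m(e,T)=\begin{cases}\Psi(e,T)&\text{if $T$ has type $ppp$,}\\ \Psi(e,T)+\lambda\,\omega(T)&\text{if $T$ has type $ppq$.}\end{cases}
\]
A triangle of type $ppq$ has only one loop. So by Lemma \ref{large}, in each face,
\begin{equation}\label{supply}
\sum_{T\text{ large}}r(T)\ \geq\ \sum_{(e,T)}m(e,T).
\end{equation}

\begin{lemma}\label{neighbor}
We have $m(e,T)>0.0018$. If the other triangle along $e$ is an ear $E$, then $m(e,T)+r(E)>0$.
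\end{lemma}
\begin{proof}
\textbf{First case}: $T$ has type $ppp$. Its sides are at least $1$ long, and one is longer than $2/\sqrt3$. If $R^2<3/8$, the law of sines would make two angles greater than $\arcsin\sqrt{2/3}$ and the third greater than $\arcsin\sqrt{8/9}$. But these three bounds add up to $\pi$. So $R^2\geq3/8$ and $m(e,T)\geq0.007$, while $r(E)\geq-0.0046$ for any ear.

\textbf{Second case}: $T$ has type $ppq$. Its bridges have lengths $s>\sqrt3/2$ and $s'\geq1/2$, so
\[
\cos\omega(T)=\frac{\ell^2-s^2-s'^2}{2ss'}\leq\frac{2}{3\sqrt3}.
\]
Thus $\omega(T)>1.17$ and $m(e,T)>0.0018$.

It remains to consider an ear $E$ with $r(E)<-0.0018$, and to show that $R^2\geq3/8$. Assume the contrary. Then $0\leq h<1/\sqrt8$, and the vertex $z=q$ of $T$ satisfies $|z-O|<1/\sqrt8$. Let $v$ be the tip of $E$. Its foot is at most $(\ell-\cos\beta)/2$ away from the midpoint of $e$, and $\beta<\beta_0$ by Lemma \ref{ear}. Hence
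\begin{align*}
|v-O|^2&\leq\Big(\frac{\ell-\cos\beta}{2}\Big)^2+\Big(h+\frac{\sin\beta}{2}\Big)^2
=R^2+\frac14-\frac{\ell\cos\beta}{2}+h\sin\beta\\
&<\frac58-\frac{\cos\beta_0}{2}+\frac{\sin\beta_0}{\sqrt8}<0.412 .
\end{align*}
So $|v-z|<0.642+0.354<1$. Both $v$ and $z$ project inside $e$, so the segment $[v,z]$ lies in $E\cup T$. It is a loop at $q$ shorter than $1$, a contradiction.
\end{proof}

The next lemma is where the Teichm\"uller disk enters, through Lemma \ref{rigid}.

\begin{lemma}\label{two}
Let $E_1,E_2$ be ears whose bases are two sides of a plain triangle $T$, and set $B=r(T)+r(E_1)+r(E_2)$. Then $B>-0.0016$. Moreover, either $B>0.0016$, or
\[
\Vol(T)+\Vol(E_1)+\Vol(E_2)\geq\frac{\sqrt3}{4}+0.21 .
\]
\end{lemma}
\begin{proof}
Write $\Delta=\Delta(T)$. If one ear is high, then $B\geq\lambda\pi+0.0019-0.0046>0.0016$. If $\Delta>0.006$, then $B>\lambda\pi+0.006-0.0092>0.0016$. So we may assume both ears are low and $\Delta\leq0.006$. Denote by $\ell_i$, $H_i$, $v_i$ the length of the base, the height and the tip of $E_i$, and by $\rho_i$ the corresponding value of $\rho$.

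Let $w$ be the vertex of $T$ common to the two bases, and let $\alpha$ be the angle of $T$ at $w$. Let $M\in T$ be the point of the bisector of this angle at distance $2/\sqrt{27}$ from $w$. The broken line $v_1Mv_2$ lies in $E_1\cup T\cup E_2$, since $M$ and $v_i$ both project inside the base of $E_i$. It is homotopic to $v_1wv_2$, which consists of two distinct bridges. So it is a non-contractible closed curve through $q$, and
\[
|v_1-M|+|M-v_2|\geq1 .
\]

Take coordinates in which $w=(0,0)$, the base of $E_i$ is $[0,\ell_i]\times\{0\}$, and $v_i=(x_i,H_i)$. Then $x_i$ lies between $\frac12\cos\beta$ and $\ell_i-\frac12\cos\beta$, where $\beta$ is the parameter of $E_i$. The point $M$ is within $|\alpha-\pi/3|/\sqrt{27}$ of $(1/3,-1/\sqrt{27})$. Therefore
\[
|v_i-M|\leq\rho_i+(\ell_i-1)+\frac{|\alpha-\pi/3|}{\sqrt{27}} .
\]
Adding up and applying Lemma \ref{rigid}, we obtain
\begin{equation}\label{reach}
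\rho_1+\rho_2\geq1-\Big(5.7+\frac{2\times5.6}{\sqrt{27}}\Big)\Delta\geq1-8\Delta .
\end{equation}
So $\rho_1^2+\rho_2^2\geq1/2-8\Delta$, and part 4 of Lemma \ref{ear} gives
\[
B\geq\lambda\pi+\Delta+0.03\Big(\frac12-8\Delta\Big)-0.0215\geq\lambda\pi-0.0065>-0.0016 .
\]
By (\ref{reach}) and part 5 of Lemma \ref{ear}, we also have $H_1+H_2\geq0.459-7.5\,\Delta$. Hence
\[
\Vol(T)+\Vol(E_1)+\Vol(E_2)-\frac{\sqrt3}{4}\geq\Delta+\frac{H_1+H_2}{2}\geq0.2295-2.75\,\Delta>0.21 .\qedhere
\]
\end{proof}

\begin{proposition}\label{face}
Every face $F$ of a normalized surface satisfies
\begin{equation}\label{faceineq}
\Vol(F)\geq\frac{\mu}{2}\,\big(\Theta_p(F)+\Theta_q(F)\big).
\end{equation}
If equality holds, $F$ is a copy of $\mathsf H$ whose vertices are alternately $p$ and $q$.
\end{proposition}
\begin{proof}
The faces and the statement are symmetric in $p$ and $q$. So, before choosing the triangulation, we may name the conical points so that $\Theta_p(F)\geq\Theta_q(F)$ for this face. Set
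\[
r(F)=\sum_{T\subset F}r(T)=\Vol(F)-\mu\,\Theta_p(F).
\]
If $r(F)>0$, then (\ref{faceineq}) holds strictly. This is so when all triangles of $F$ are large, because then $r(F)\geq\lambda\Theta_p(F)$ by Lemma \ref{large}.

Next, suppose two ears $E,E'$ of $F$ have the same base, with $\omega(E)\geq\omega(E')$. Their union is bounded by short bridges, so it is $F$, and $\omega(E)+\omega(E')=\Theta_p(F)\geq\pi$. Thus $\omega(E)\geq\pi/2$, so $E$ is high. Also $\omega(E')\geq\pi/3$, so $r(E')\geq-\lambda\pi/3$ by Lemma \ref{ear}. Hence $r(F)\geq0.0019-\lambda\pi/3>0$.

In all other cases, the base of each ear bounds a large triangle or a plain one. Call \emph{cluster} a maximal set of plain triangles connected through common sides. Each side on the boundary of a cluster is the base of an ear, or bounds a large triangle. The \emph{balance} of the cluster is the sum of the reserves of its triangles and of those ears, plus the numbers $m(e,T)$ for its boundary sides $e$ which bound a large triangle $T$.

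By (\ref{supply}), $r(F)$ is at least the sum of the balances of the clusters, plus the terms $m(e,T)+r(E)$ for the ears $E$ standing on large triangles. The latter are positive by Lemma \ref{neighbor}.

Consider a cluster with $t$ triangles and $n$ ears. It has $t+2$ boundary sides if its dual graph is a tree, and at most $t$ otherwise. We shall use repeatedly that a plain triangle and an ear have total reserve at least $\lambda\pi-0.0046>0$.

\textbf{First case}: $n\leq t$. Matching each ear with a triangle, we see that the balance is positive.

\textbf{Second case}: $n=t+1$. Then one boundary side bounds a large triangle, and brings more than $0.0018$. Some triangle carries two ears, and these three bring more than $-0.0016$, by Lemma \ref{two}. The other $t-1$ triangles are matched with the other $t-1$ ears. So the balance is positive.

If all clusters fall into these two cases, then $r(F)>0$. Otherwise some cluster has $n=t+2$. Together with its ears it is bounded by short bridges, so it fills $F$. Then $r(F)$ is its balance, and $\Theta_p(F)+\Theta_q(F)=(2t+2)\pi$.

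\textbf{Third case}: $n=t+2$ and $t\geq2$. The dual tree has two leaves, and each leaf carries two ears. If $B>0.0016$ for one of them, then $r(F)>0$, by Lemma \ref{two} and by matching the remaining triangles and ears. If not, Lemma \ref{two} gives $\Vol(F)\geq t\sqrt3/4+0.42$. The right-hand side of (\ref{faceineq}) is $(t+1)a/2$, and the difference is at least
\[
\lambda\pi t+0.42-\frac a2\geq0.0099+0.42-0.4281>0 .
\]

\textbf{Fourth case}: $t=1$ and $n=3$. So $F$ is a plain triangle $T$ with three ears $E_1,E_2,E_3$. If one ear is high, applying Lemma \ref{two} to the others gives $r(F)>0.0019-0.0016>0$. Assume all three are low. Since $\Theta_p(F)\geq2\pi$, we have $\sum\omega(E_i)\geq\pi$. Then part 3 of Lemma \ref{ear} gives
\[
r(F)\geq\lambda\pi+\Delta(T)-\lambda\pi+(\nu-\mu)\Big(\sum\omega(E_i)-\pi\Big)\geq0 .
\]
This proves (\ref{faceineq}). If equality holds, $T$ is equilateral of side $1$ and the $E_i$ are model ears. Two sides of length $1/2$ cannot meet at a vertex of $T$. Indeed they would make an angle $\pi/3+2\beta_0<\pi$, and cutting the corner would give a non-contractible closed curve through $q$ shorter than $1$. So the sides of $F$ have lengths $1/2$ and $b$ alternately, and $F$ is a copy of $\mathsf H$.
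\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Rescale $X$ so that $\sys(X)=1$. The two cone angles add up to $4\pi g$. If $X$ is normalized, summing (\ref{faceineq}) over the faces gives
\[
\Vol(X)\geq2\pi\mu g=ag,
\]
and equality forces $X$ to be hexagonal. If $X$ is not normalized, we apply this to the surface given by Lemma \ref{rel}, and get $\Vol(X)>ag$. Conversely, a hexagonal surface has systole $1$ and area $ag$, as we saw in Subsection \ref{hexagonal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbalanced}]
For the lower bound, Lemma \ref{rel} lets us assume that $X$ is normalized, and we must bound its area. Let $p$ be the point of order $k_1$. By Lemmas \ref{rigid} and \ref{large},
\[
\Vol(X)-\frac{\sqrt3}{2}(k_1+1)=\sum_T\Delta(T)\geq\sum_{E\text{ ear}}\Delta(E).
\]
Consider an ear $E$, with $\omega=\omega(E)\leq2\pi/3$, and recall that $-\Delta(E)=\lambda\omega-r(E)$. By Lemma \ref{ear}, this is at most $\lambda\omega-0.0019$ if $E$ is high. If $E$ is low, it is at most $\lambda\omega+0.0046$, and also at most $2\lambda\pi/3-(\nu-\kappa)(\omega-\pi/3)$. We use the former bound for $\omega\leq0.82$ and the latter for $\omega\geq0.82$. In every case we find
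\[
-\Delta(E)\leq0.0026\,(\pi-\omega).
\]
Now $\pi-\omega$ is the angle of $E$ at $q$. These angles add up to at most $2\pi(k_2+1)$, and $2\pi\times0.0026<1/60$.

For the upper bound, set $N=k_1+1$. In the symmetric group $S_N$, the product of an $N$-cycle and a $(k_2+1)$-cycle is even, hence it is a commutator by Ore's theorem \cite{O}. So the torus $\C/\Z[\zeta]$ has a connected $N$-fold cover, ramified over $0$ and $1/2$ only, with these two cycles as monodromies. This cover lies in $\Str(k_1,k_2)$ and has area $N\sqrt3/2$. The periods of its loops are non-zero elements of $\Z[\zeta]$, and those of its bridges lie in $\frac12+\Z[\zeta]$. So it is normalized, and its systole is at least $1$.
\end{proof}

\end{document}
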